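\documentclass[11pt]{article}
\usepackage{fullpage, amsthm, amsmath, amssymb, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}

\DeclareMathOperator{\mad}{mad}
\DeclareMathOperator{\ins}{in}
\DeclareMathOperator{\out}{out}
\renewcommand\le\leqslant
\renewcommand\ge\geqslant

\title{A Short Proof of $10$-list Recoloring of Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a planar graph in which each vertex has a list of $10$ colors. Cranston proved that any
proper coloring from these lists can be turned into any other by recoloring one vertex at a time,
keeping the coloring proper and recoloring each vertex at most $C$ times, for an absolute constant $C$.
His proof uses $36$ reducible configurations and gives $C=520$. We give a one-page proof with $C=9$.
It has no case analysis, and it uses planarity only through the fact that a planar graph on $n$
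vertices has fewer than $3n$ edges. A short refinement gives $C=6$, as well as an analogous result for
lists of size $k$ in every graph with maximum average degree less than $2(k-1)/3$.
\end{abstract}

\section{Introduction}

Given two proper colorings of a graph, we wish to turn the first into the second by changing the color
of one vertex at a time, so that the coloring stays proper throughout. The colorings that we pass
through form a \emph{recoloring sequence}. Whether such a sequence exists, and how long it must be, are
central questions in the area of reconfiguration, which is surveyed in~\cite{vdH,Nishimura}.

For $d$-degenerate graphs on $n$ vertices, Cereceda~\cite{Cereceda} conjectured that $d+2$ colors
guarantee a sequence of length $O(n^2)$. Bousquet and Perarnau~\cite{BP} showed that $2d+2$ colors
guarantee a sequence of linear length. They delete a vertex $v$ of low degree, recolor the rest of the
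graph by induction, and then put $v$ back. Whenever a neighbor is about to take the color of $v$, they
move $v$ to a color that its neighbors will not need soon. This look-ahead rule, which also works for
list coloring, is now known as the Extension Lemma~\cite{BBFHMP,sparse}.

For planar graphs, the result of Bousquet and Perarnau requires $12$ colors. Dvo\v{r}\'{a}k and
Feghali~\cite{DF1,DF2} proved that with $10$ colors there is a sequence of length at most $8n$, and they
conjectured that a linear bound also holds for lists of size $10$. Bartier et al.~\cite{BBFHMP} handled
lists of size $11$, and Chandran, Gupta, and Pradhan~\cite{CGP} handled lists of size $10$ for certain
classes of planar graphs. Cranston~\cite{Cranston} then settled the conjecture by proving the following
theorem with $520$ in place of $9$. Our purpose is to give a short proof.

\begin{mainthm}
Let $G$ be a planar graph, let $L$ be a $10$-assignment for $G$, and let $\alpha$ and $\beta$ be
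$L$-colorings of $G$. Then some recoloring sequence from $\alpha$ to $\beta$ recolors each vertex at
most $9$ times.
\end{mainthm}

With one more paragraph of counting, the same proof gives a smaller constant and a more general result.

\begin{thm}
\label{general-thm}
Fix an integer $k\ge 2$. Let $G$ be a graph with $\mad(G)<2(k-1)/3$, let $L$ be a $k$-assignment for
$G$, and let $\alpha$ and $\beta$ be $L$-colorings of $G$. Then some recoloring sequence from $\alpha$
to $\beta$ recolors each vertex at most $\lceil 2(k-1)/3\rceil$ times.
\end{thm}

Table~\ref{girth-table} shows what this says about planar graphs. For the last two columns, constant
bounds were first proved in~\cite{sparse}. The first two columns improve the lengths $8n$ and $7n$ that
were obtained for ordinary coloring in~\cite{DF1,DF2}. Zheng and Lu~\cite{ZL} recently asked about
linear bounds with fewer than $2d$ colors for graphs with maximum average degree below $d$;
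Theorem~\ref{general-thm} gives one with $\lceil 3d/2\rceil+1$ colors. For $k\in\{5,6\}$, Cranston,
Wang, and Yu~\cite{CWY} allow a larger maximum average degree than we do, with larger constants.

\begin{table}[ht]
\centering
\begin{tabular}{l|ccc}
girth at least & 3 & 4 & 5\\
\hline
$\mad$ less than & 6 & 4 & $10/3$\\
list size & 10 & 7 & 6\\
recolorings per vertex & 6 & 4 & 4
\end{tabular}
\caption{Theorem~\ref{general-thm} applied to planar graphs.\label{girth-table}}
\end{table}

Our starting point is an idea of Cranston~\cite{Cranston}. He deletes a whole subgraph $H$ and applies
the look-ahead rule to all of its vertices at once, with neighbors in $H$ usually just avoiding each
other's current colors. Most of his configurations satisfy $d_H(v)\ge 2d_G(v)-9$ at every vertex, and he
calls $v$ a \emph{well} if this inequality is strict. The other vertices need help from a well, passed
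along a tree, and the constant grows with that tree. So he works with a finite list of small
configurations, and a long discharging argument shows that one of them occurs. Larger configurations
are used for lists of sizes $5$ and $6$ in~\cite{CWY}, with constants that depend on their radius.

What is new here is to require that \emph{every} vertex of $H$ be a well, and to place no bound on the
size or radius of $H$. No vertex then needs help, so reducibility is easy
(Section~\ref{reducibility-sec}). Moreover, such an $H$ can be found just by counting edges
(Section~\ref{discharging-sec}). To finish the recoloring on $H$, we use the standard procedure of giving
the vertices their target colors in turn (see, for example, \cite[Lemma~3]{CWY}), which we merge with
the look-ahead rule. The only result that we use without proof is Euler's formula.

All graphs are finite and simple, and $d(v)$ is the degree of $v$ in $G$. A \emph{$k$-assignment} $L$
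gives each vertex $v$ a set $L(v)$ of $k$ colors. An \emph{$L$-coloring} is a proper coloring in which
each vertex $v$ has a color from $L(v)$. Every coloring in a recoloring sequence must be an
$L$-coloring. The \emph{maximum average degree} $\mad(G)$ is the largest average degree of a nonempty
subgraph of $G$.

\section{Reducibility}
\label{reducibility-sec}

As in~\cite{Cranston}, a recoloring sequence is \emph{$t$-good} if no vertex changes color more than $t$
times. For a set $X\subseteq V(G)$ and a vertex $v\in X$, let $\ins_X(v)$ and $\out_X(v)$ be the numbers
of neighbors of $v$ inside and outside $X$. We call $X$ \emph{light} if it is nonempty and
\begin{equation}
\ins_X(v)+2\out_X(v)\le 8\qquad\text{for every } v\in X.
\tag{$\star$}\label{light-ineq}
\end{equation}
The left side equals $d(v)+\out_X(v)$. A light set may have any size, and it may be all of $V(G)$.

\begin{lem}
\label{reducible-lem}
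Let $G$ be a graph with a $10$-assignment $L$, with $L$-colorings $\alpha$ and $\beta$, and with a light
set $X$. If $G-X$ has a $9$-good recoloring sequence $\sigma'$ from the restriction of $\alpha$ to the
restriction of $\beta$, then $G$ has a $9$-good recoloring sequence from $\alpha$ to $\beta$.
\end{lem}

\begin{proof}
Write $\sigma'$ as a list of \emph{instructions}, where $(w,c)$ means ``give vertex $w$ color $c$''. At
the end of this list, append the instruction $(x,\beta(x))$ for each $x\in X$, in any order. An
instruction $(w,c)$ is a \emph{threat} to a vertex $v\in X$ if $w$ is a neighbor of $v$; we call $c$ the
color of the threat. The list is now fixed, so all threats are known in advance.

Starting from $\alpha$, we carry out the instructions in order, skipping any that would change nothing.
Just before $(w,c)$, each neighbor $v\in X$ of $w$ that currently has color $c$ \emph{dodges}. That is,
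these neighbors are recolored one at a time, and $v$ takes a color in $L(v)$ that differs from
\begin{itemize}
\item[(a)] the current colors of its $d(v)$ neighbors, and
\item[(b)] the colors of the next $\out_X(v)+1$ threats to $v$, counting $(w,c)$ as the first (or of all
remaining threats to $v$, if there are fewer).
\end{itemize}
By~\eqref{light-ineq}, at most $d(v)+\out_X(v)+1\le 9$ colors are excluded, so $v$ can always dodge.

\smallskip
\emph{The coloring stays proper.}
Each dodge keeps it proper, by (a). After the dodges for $(w,c)$, no neighbor of $w$ in $X$ has color
$c$, by (b). Nor does any neighbor of $w$ outside $X$. If $w\notin X$, this is because $G-X$ is following
the recoloring sequence $\sigma'$. If $w\in X$, it is because $G-X$ already agrees with $\beta$, and
$c=\beta(w)$. So we may give $w$ color $c$.

\smallskip
\emph{We end at $\beta$.}
Outside $X$ this is clear. A vertex $v\in X$ has color $\beta(v)$ after its own instruction. Each later
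threat to $v$ has the form $(x,\beta(x))$ for a neighbor $x$ of $v$, and $\beta(x)\ne\beta(v)$. So $v$
never dodges after its own instruction.

\smallskip
\emph{The sequence is $9$-good.}
Vertices outside $X$ change color only as in $\sigma'$, so fix $v\in X$. Each neighbor outside $X$
contributes at most $9$ threats to $v$, and each neighbor inside $X$ contributes one. Since $d(v)\le 8$
by~\eqref{light-ineq}, the number of threats to $v$ is at most
\[
9\out_X(v)+\ins_X(v)=8\out_X(v)+d(v)\le 8\bigl(\out_X(v)+1\bigr).
\]
Split the threats that precede the instruction for $v$ into at most $8$ blocks, each consisting of at
most $\out_X(v)+1$ consecutive threats. When $v$ dodges a threat, (b) ensures that its new color is not
the color of any later threat in the same block. So $v$ dodges at most once per block. Including its own
instruction, $v$ is recolored at most $8+1=9$ times.
\end{proof}

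\section{Discharging}
\label{discharging-sec}

It remains to find a light set. One discharging rule is enough.

\begin{lem}
\label{unavoidable-lem}
Every graph $G$ with $n\ge 1$ vertices and fewer than $3n$ edges has a light set.
\end{lem}

\begin{proof}
Suppose not. Start with $X=V(G)$. As long as $X$ is nonempty, it has a vertex $v$ with
$\ins_X(v)+2\out_X(v)\ge 9$; remove such a vertex from $X$, and repeat. Now give each edge charge $3$,
and apply the following rule.
\begin{itemize}
\item[(R)] Each edge sends $1$ to the endpoint that was removed first, and $2$ to its other endpoint.
\end{itemize}
Each vertex $v$ receives $\ins_X(v)+2\out_X(v)\ge 9$, where $X$ is the set from which $v$ was removed.
Thus $3|E(G)|\ge 9n$, a contradiction.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
We use induction on $n:=|V(G)|$; the case $n=0$ is trivial. If $n\ge1$, then $G$ has fewer than $3n$
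edges by Euler's formula, so Lemma~\ref{unavoidable-lem} gives a light set $X$. The graph $G-X$ is
planar and has fewer vertices than $G$, so it has a $9$-good recoloring sequence between the
restrictions of $\alpha$ and $\beta$. Now we are done by Lemma~\ref{reducible-lem}.
\end{proof}

\subsection{A Sharper Count}

To prove Theorem~\ref{general-thm}, we choose $X$ more carefully, and we choose the order of the
appended instructions. For disjoint vertex sets $S$ and $T$, let $e(S)$ be the number of edges with both
ends in $S$, and let $e(S,T)$ be the number of edges between $S$ and $T$.

\begin{proof}[Proof of Theorem~\ref{general-thm}]
Let $V:=V(G)$ and $t:=\lceil 2(k-1)/3\rceil$. We use induction on $|V|$, and again the case
$V=\emptyset$ is trivial. For $S\subseteq V$, let
\[
\Phi(S):=(k-1)|S|-3e(S)-2e(S,V\setminus S).
\]
We have $\Phi(\emptyset)=0$, and $\Phi(V)>0$ by the hypothesis on $\mad(G)$. Let $X$ be a minimal set
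with $\Phi(X)>0$, and note that $X\ne\emptyset$. For each nonempty $T\subseteq X$, minimality gives
$\Phi(X)-\Phi(X\setminus T)>0$. Expanding this difference, we get
\begin{equation}
3e(T)+e(T,X\setminus T)+2e(T,V\setminus X)<(k-1)|T|.
\label{subset-ineq}
\end{equation}
Taking $T=\{v\}$ shows that $\ins_X(v)+2\out_X(v)\le k-2$ for every $v\in X$. For a general $T$,
inequality~\eqref{subset-ineq} implies that
\[
\sum_{v\in T}\bigl(\ins_T(v)+\out_X(v)\bigr)=2e(T)+e(T,V\setminus X)<\tfrac23(k-1)|T|\le t|T|.
\]
So some $v\in T$ has $\ins_T(v)+\out_X(v)\le t-1$. Starting with $T=X$, we repeatedly put such a vertex
last among the vertices of $T$ and remove it from $T$. This orders $X$ so that each $v\in X$ has at most
$t-1-\out_X(v)$ earlier neighbors in $X$.

By induction, $G-X$ has a $t$-good recoloring sequence between the restrictions of $\alpha$ and $\beta$.
Extend it as in the proof of Lemma~\ref{reducible-lem}, appending the instructions for $X$ in the order
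just found. A dodge by $v$ excludes at most $d(v)+\out_X(v)+1\le k-1$ colors, so it is always possible.
Exactly as before, the coloring stays proper and ends at $\beta$. For each $v\in X$, the number of
threats that precede the instruction for $v$ is at most
\[
t\out_X(v)+\bigl(t-1-\out_X(v)\bigr)=(t-1)\bigl(\out_X(v)+1\bigr).
\]
These threats fit into $t-1$ blocks, so $v$ dodges at most $t-1$ times. Hence every vertex is recolored
at most $t$ times.
\end{proof}

\end{document}
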